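# Log-Periodic Escape Rates from Broken Optimal Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a periodically driven bistable system with weak additive white noise of strength $\epsilon$. In the accepted theory, its mean rate of escape through an unstable limit cycle is a constant times $\epsilon^{1/2}e^{-\Delta W/\epsilon}$. The oscillations in $\log\epsilon$ predicted by Maier and Stein then affect only the phase at which escape occurs. We prove that the accepted formula fails on an open set of systems, which may be planar and free of chaos. In these systems the most probable escape path is broken at one or more intermediate saddle cycles. Each such cycle multiplies the mean rate by a model-dependent power of $\epsilon$ and by an explicit, nonconstant periodic function of $\log\epsilon$.

---

Weak noise causes rare transitions between the attractors of a dynamical system. Large deviation theory gives the exponential factor $e^{-\Delta W/\epsilon}$ in their rate [1]. Away from equilibrium the prefactor is harder to find. For escape over a saddle point, Bouchet and Reygner derived a constant prefactor [2], and Nectoux has proved their formula for double wells with a smooth nonequilibrium potential [3].

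For escape through an unstable limit cycle, Maier and Stein [4], building on Graham and Tél [5] and Day [6], proposed

$$R\sim \mathrm{const}\times\epsilon^{b}\,G(|\log\epsilon|)\,e^{-\Delta W/\epsilon},\tag{1}$$

with $b$ model-dependent and $G$ periodic. They expected the same behavior in periodically driven systems.

Later work found the oscillations in a different quantity. In driven systems the *instantaneous* flux through the separatrix is log-periodic [7,8]. Its average over a period is not: Lehmann, Reimann and Hänggi obtained $b=1/2$ and constant $G$ in any dimension [7]. Berglund and Gentz proved that in the plane the exit *phase* has a periodized Gumbel law that rotates with $\log\epsilon$ [9]. In these treatments a single optimal trajectory joins the attractor to the unstable cycle.

In this Letter we prove that (1) holds for the *mean* rate, with nonconstant $G$ and continuously variable $b$, on an open set of driven systems. More generally, if the most probable escape path (MPEP) is broken at $m$ intermediate cycles, then

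$$R\sim R_\epsilon\equiv C_*\,\epsilon^{b}\prod_{i=1}^m G_i(|\log\epsilon|)\;e^{-\Delta W/\epsilon},\qquad b=\tfrac12+\sum_{i=1}^m\nu_i .\tag{2}$$

The sum over winding numbers that we use comes from [4]. Powers fixed by ratios of eigenvalues are known for escape through an unstable fixed point [10] and for noisy heteroclinic networks [11], and have an analogue in tunnelling through intermediate wells [12]. The new results are the oscillation of the mean rate, the formula (2), and the proof that both are stable under perturbation.

***Models.***—We study

$$dX=u(t,X)\,dt+\epsilon^{1/2}dB,\qquad X\in\mathbb R^d .$$

The drift is smooth, has period 1 in $t$, and satisfies $x\cdot u\le-\mathrm{const}\,|x|^3$ for large $|x|$. We regard $(t,x)$ as a point of the cylinder $\mathbb R/\mathbb Z\times\mathbb R^d$. A *cycle* is a periodic orbit of $\dot x=u$. A path has action $\frac12\int|\dot x-u|^2dt$, and the corresponding Hamiltonian is $\frac12|p|^2+u\cdot p$.

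**(A1)** The chain recurrent set of $\dot x=u$ consists of finitely many hyperbolic cycles. Exactly two of them, $S$ and $S'$, are stable.

Let $\tau$ be the time of first entry into a fixed small tube around $S'$, and put $R=1/\mathbb E\tau$. Let $\Phi(z)$ be the infimum of the action from $S$ to $z$, and $\Psi(z)$ that from $z$ to $S'$, the duration being free. Put $\Delta W=\Psi(S)$. The optimal paths fill the set $\mathcal C=\{\Phi+\Psi=\Delta W\}$.

**(A2)** $\mathcal C$ is the union of:

- cycles $K_0=S,\ K_1,\dots,K_m,\ K_{m+1}=Z$, each of period 1;
- *links* $\gamma_0,\dots,\gamma_m$, where $\gamma_i(t)$ runs from $K_i$ to $K_{i+1}$ as $t$ goes from $-\infty$ to $\infty$, with actions $I_i>0$ that sum to $\Delta W$;
- one branch $U$ of the unstable manifold of $Z$, which is attracted to $S'$, and $S'$ itself.

The cycle $Z$ has a single unstable Floquet multiplier, which is positive. The link $\gamma_m$ and the branch $U$ lie on opposite sides of its local stable manifold.

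**(A3)** No link has a nonzero Jacobi field that decays at both ends.

**(A4)** For $1\le i\le m$, list the stable multipliers of $K_i$ and the reciprocals of its unstable ones. This list has a simple positive entry $\beta_i$ that exceeds all others in modulus. As the integer $n\to\infty$,

$$\gamma_{i-1}(n)-K_i(0)=\beta_i^n\big(a_i^-+o(1)\big),\qquad \gamma_i(-n)-K_i(0)=\beta_i^n\big(a_i^++o(1)\big),$$

with $a_i^\pm\ne0$.

Let $c_i$ be the product of the moduli of the unstable multipliers of $K_i$, so that $c_0=1$. Define

$$P_i=-\log\beta_i,\qquad \nu_i=\frac{\log c_i}{P_i},\qquad G_i(s)=\sum_{l\in\mathbb Z}e^{\nu_i(s-lP_i)}\exp\big(-\kappa_ie^{s-lP_i}\big).\tag{3}$$

The positive constants $\kappa_i$ and $C_*$ are given by (7) and (14) below.

**Theorem 1.** *Assume (A1)–(A4), and start $X$ in the basin of $S$. As $\epsilon\to0$, $R_\epsilon\tau$ converges in law to an exponential variable of mean 1, and $R/R_\epsilon\to1$. Each $G_i$ is positive and has minimal period $P_i$.*

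**Theorem 2.** *Conditions (A1)–(A4) persist under $C^\infty$-small perturbations of $u$. For every $d\ge2$, $m\ge1$, $P_i>0$ and $\nu_i>1$, there is a drift that satisfies them with these values.*

The case $m=0$ of Theorem 1 is the law of [7]. Below, $C$, $\alpha>0$ and $\theta<1$ denote constants that do not depend on $\epsilon$ or on the winding numbers.

***The Analysis.***—Each $K_i$, with $p=0$, is a hyperbolic periodic orbit of the Hamiltonian flow. Each link minimizes the action, so it lifts to a heteroclinic orbit with $p\neq0$. Hence $\Phi$ increases strictly along the links, which are therefore embedded and disjoint.

The second variation along a link is nonnegative. Suppose that a Jacobi field decays at one end and vanishes at some time. Extended by zero, it is a null direction of the second variation, so it is a smooth Jacobi field and vanishes identically.

It follows that near $\gamma_i$ the unstable manifold of $K_i$ is a graph $p=\nabla W_i$, and the stable manifold of $K_{i+1}$ is a graph $p=-\nabla V_{i+1}$. We normalize $W_i$ and $V_i$ to vanish on $K_i$. They are then actions, hence nonnegative, and they solve

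$$\partial_tW+u\cdot\nabla W+\tfrac12|\nabla W|^2=0,\qquad \partial_tV+u\cdot\nabla V-\tfrac12|\nabla V|^2=0 .\tag{4}$$

Join two decaying half-line Jacobi fields that have a common value $\xi$. The second variation of the result is $\xi\cdot\nabla^2(W_i+V_{i+1})\xi$. By (A3), $W_i+V_{i+1}$ therefore has at each time a nondegenerate minimum on $\gamma_i$, of value $I_i$.

The same argument applies to the cycle $K_i$ itself. Thus $V_i$ and $W_i$ are defined near $K_i$, and $Q_i(t)=\nabla^2(V_i+W_i)(t,K_i(t))$ is positive definite. By (4),

$$\big(\partial_t+(u-\nabla V_i)\cdot\nabla\big)(V_i+W_i)=-\tfrac12|\nabla(V_i+W_i)|^2 .\tag{5}$$

So for small $r$ the flow of $u-\nabla V_i$ preserves the tube $N_i=\{V_i+W_i<r^2\}$ and contracts it in the metric $Q_i$. We write $N_i'$ for the tube with $r/2$ in place of $r$.

The multipliers of this flow are the numbers listed in (A4). Liouville's formula gives

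$$\int_0^1\Delta V_i(t,K_i(t))\,dt=2\log c_i .\tag{6}$$

Set

$$\kappa_i=-\,a_i^-\cdot Q_i(0)\,a_i^+ .\tag{7}$$

The symplectic form pairs the stable and unstable spaces through $Q_i$, and it is invariant. Therefore $a_i^-$ and $Q_i(0)a_i^+$ are right and left eigenvectors of one matrix for the simple eigenvalue $\beta_i$. Hence $\kappa_i\ne0$.

Near $Z$, the function $V_{m+1}$ vanishes exactly on the noiseless stable manifold, a hypersurface, and has positive second derivative across it. So $V_{m+1}=\ell^2$, with $\ell$ smooth and $\nabla\ell\neq0$. We take $\ell>0$ on $\gamma_m$.

Fix a small $\ell_*>0$ such that $U$ crosses $\ell=-\ell_*$ inside $N_{m+1}'$. For small $r$, all points of $\overline{N}_{m+1}$ with $\ell=-\ell_*$ lie in the basin of $S'$.

We use the inclination lemma and the graph transform [13] in the following form. Let $\varphi$ solve the second equation of (4), and let $W_i+\varphi$ have a nondegenerate minimum along an orbit leaving $K_i$. This says that the graph $p=-\nabla\varphi$ meets the unstable manifold transversally. Then the backward continuation of $\varphi$ is eventually defined on all of $N_i$. There $\nabla\varphi-\nabla V_i\to0$ exponentially in every $C^k$ norm, uniformly under small changes of $\varphi$. The time-reversed statement holds for the forward continuation of $W_{i-1}$ into $N_i$.

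***Multivaluedness.***—An escaping path may wind around each intermediate cycle any number of times. The action still needed for escape has one branch for each choice of these numbers.

Fix $r$ small, then $M$ large, then $\delta$ small. Take integers $n_0<\dots<n_m$ whose differences $l_i=n_i-n_{i-1}$ all exceed a large number $l_*$. The *corridor* with these labels consists of:

- the $\delta$-neighborhood of $\gamma_i(t-n_i)$, for $|t-n_i|\le M$;
- $N_i$, for $n_{i-1}+M<t<n_i-M$;
- $N_0$ at all earlier times, and $N_{m+1}$ at all later times.

Distinct translates of a link are separated, so a path lies in at most one corridor.

Start with $\varphi=V_{m+1}$ on the last tube and continue it backward. Along $\gamma_m$ it remains smooth. On $N_m$ it approaches $V_m$ plus a constant. If $l_m$ is large, it can therefore be continued along $\gamma_{m-1}$, and so on.

This gives a smooth solution $\varphi$ of the second equation of (4) on the whole corridor, with derivatives bounded uniformly in $l=(l_1,\dots,l_m)$. The *feedback flow* $\dot x=u-\nabla\varphi$ contracts in each tube and spends bounded time between tubes. It is therefore exponentially stable, uniformly in $l$.

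Near the $i$th link, $W_i+\varphi$ is close to $W_i+V_{i+1}$ plus a constant. It has a nondegenerate minimum along a feedback orbit $\omega_i$ that leaves $K_i$. By (4), the minimum value $A_i$ does not depend on time. Write $\omega=\omega_0$ and $A(l)=A_0$.

The orbit $\omega$ runs from $S$ to $Z$ through the corridor and has action $A(l)$. It converges to each link as $\min l_i\to\infty$. Also $\varphi\to A(l)$ exponentially on $N_0$ as $t\to-\infty$. We claim that

$$A(l)=\Delta W+\sum_{i=1}^m\beta_i^{l_i}\big(\kappa_i+o(1)\big)\qquad(\min l_i\to\infty).\tag{8}$$

To prove this, work in $N_i$ at the time $n_{i-1}+k$, where $k=\lfloor l_i/2\rfloor$. Measure position $y$ from $K_i(0)$, and write

$$W_{i-1}+\varphi=(W_{i-1}+V_i)+(W_i+\varphi)-(V_i+W_i).$$

The three brackets have minima $I_{i-1}$, $A_i$ and $0$, attained respectively at

$$y_1=\beta_i^{k}\big(a_i^-+o(1)\big),\qquad y_2=\beta_i^{l_i-k}\big(a_i^++o(1)\big),\qquad 0 .$$

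For $y_2$ we used that $\omega_i\to\gamma_i$, and that the leading coefficient depends continuously on the orbit.

By the inclination lemma, each bracket has Hessian $Q+o(1)$ on the ball $|y|\le C\beta_i^{l_i/2}$, where $Q=Q_i(0)$. The quadratic function

$$\tfrac12(y-y_1)\cdot Q(y-y_1)+\tfrac12(y-y_2)\cdot Q(y-y_2)-\tfrac12\,y\cdot Qy$$

has minimum $-y_1\cdot Qy_2$, attained at $y=y_1+y_2$. Hence

$$A_{i-1}=I_{i-1}+A_i+\beta_i^{l_i}\big(\kappa_i+o(1)\big).$$

Since $A_m=I_m$, summing over $i$ proves (8).

The orbit $\omega$, followed by $U$, is an escape path, so $A(l)\ge\Delta W$. Taking the other winding numbers much larger than $l_i$ shows that $\kappa_i>0$. We enlarge $l_*$ so that $A(l)-\Delta W\ge\frac12\sum\kappa_i\beta_i^{l_i}$.

***Oscillatory Asymptotics.***—Let $L=\lceil\log^2\epsilon\rceil$, and start $X$ at any $x\in N_0'$ at time $n_0-L$. Let $E_l$ be the event that $X$ stays in the corridor until it reaches $\ell=-\ell_*$ in the last tube. We now prove that, uniformly in $x$,

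$$\sum_l\mathbb P(E_l)\sim R_\epsilon .\tag{9}$$

The method combines a change of measure by feedback control [14] with an error-function ansatz, as in [15].

Extend $\ell$ to the rest of the corridor by $\ell=\sqrt\varphi$. Then $\partial_t\ell+u\cdot\nabla\ell=\ell|\nabla\ell|^2$. Put

$$f=\tfrac12\operatorname{erfc}(\ell/\sqrt\epsilon),\qquad g=-\epsilon\,\frac{d\log f}{d\ell}.$$

The asymptotics of the error function give

$$g=2\ell_++O(\sqrt\epsilon),\qquad g-\ell\ge\alpha\big(|\ell|+\sqrt\epsilon\big),$$

where $\ell_+=\max(\ell,0)$. Since $f''=-(2\ell/\epsilon)f'$, we have the exact identity

$$\Big(\partial_t+u\cdot\nabla+\frac\epsilon2\Delta\Big)f=qf,\qquad q=-\tfrac12g\,\Delta\ell=-\ell_+\Delta\ell+O(\sqrt\epsilon).$$

Let $\tilde{\mathbb P}$ be the law of the diffusion with drift $u-g\nabla\ell$, and let $\tilde B$ be its Brownian motion. We stop it when it leaves the corridor or reaches $\ell=-\ell_*$. On the latter surface $f=1-o(1)$, so Girsanov's theorem gives

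$$\mathbb P(E_l)=(1+o(1))\,f(n_0-L,x)\;\tilde{\mathbb E}\big[e^{\int q\,dt};E_l\big].\tag{10}$$

Because $\varphi(n_0-L,x)=A(l)+O(\theta^L)$ and $\theta^L=o(\epsilon)$,

$$f(n_0-L,x)\sim\Big(\frac{\epsilon}{4\pi A(l)}\Big)^{1/2}e^{-A(l)/\epsilon}.$$

We first bound the time $\sigma$ spent in the last tube. There $z=\ell/\sqrt\epsilon$ has drift at most $-\alpha(1+|z|)$ and bounded volatility under $\tilde{\mathbb P}$. For a large constant $k$, Itô's formula shows that $\operatorname{arsinh}(z/k)$ has drift at most $-\alpha$ and bounded volatility. Its range has length $O(|\log\epsilon|)$. An exponential supermartingale then yields

$$\tilde{\mathbb E}\,e^{\alpha_0\sigma}\le\epsilon^{-C},\tag{11}$$

with $\alpha_0>0$ independent of $r$.

Next we bound $q$. In the last tube $|q|\le\alpha_0/2$ if $r$ is small. Elsewhere $\varphi$ is bounded below, and

$$\ell\Delta\ell=\tfrac12\Delta\varphi-\frac{|\nabla\varphi|^2}{4\varphi}.\tag{12}$$

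In $N_0$ this is $O(\theta^{n_0-t})$. In $N_i$, for $1\le i\le m$ and small $r$, eq. (6) shows that $q$ integrates to at most $-\frac12\log c_i$ per period, apart from a bounded number of periods. Thus on $E_l$,

$$e^{\int q\,dt}\le C\,e^{\alpha_0\sigma/2}\prod_ic_i^{-l_i/2}.\tag{13}$$

By (10), (11) and (13), the terms of (9) with $\max l_i>\Lambda|\log\epsilon|$ sum to $o(R_\epsilon)$, provided the constant $\Lambda$ is large.

For the remaining $l$, call a sample path *regular* if two conditions hold. First, $\sigma\le\log^2\epsilon$. Second, all increments of $\sqrt\epsilon\tilde B$ and $\sqrt\epsilon\int\nabla\ell\cdot d\tilde B$ over times at most 1 are smaller than $\epsilon^{1/3}$. Irregular paths have $\tilde{\mathbb P}$-probability smaller than every power of $\epsilon$. By (11), (13) and the Schwarz inequality, they are negligible in (10).

Where $\ell>0$, the new drift is the feedback drift plus $O(\sqrt\epsilon)$. So for any fixed $T$, a regular path stays within $O(\epsilon^{1/3})$ of the feedback orbit from $x$ until time $n_m+T$. That orbit approaches $\omega$ exponentially. After this time,

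$$\ell_+\le C\theta^{t-n_m}+C\epsilon^{1/3}.$$

The drift then differs from $u$ by $O(\ell_++\sqrt\epsilon)$, and $u$ contracts the distance to the unstable manifold of $Z$. For large $T$, a regular path therefore remains in $N_{m+1}$ until $\ell=-\ell_*$, and so belongs to $E_l$. Letting $\epsilon\to0$ and then $T\to\infty$, we obtain, uniformly in these $l$,

$$\tilde{\mathbb E}\big[e^{\int q\,dt};E_l\big]\sim J(l)\equiv\exp\Big(-\int_{-\infty}^\infty(\ell\Delta\ell)(t,\omega(t))\,dt\Big).$$

Along $\omega$ we have $d\varphi/dt=-\frac12|\nabla\varphi|^2$. Hence (12) gives

$$A(l)^{-1/2}J(l)=\lim_{T\to\infty}\varphi(T,\omega(T))^{-1/2}\exp\Big(-\tfrac12\int_{-\infty}^T\Delta\varphi\,dt\Big).$$

While $\omega$ is in $N_i$, the integrand differs from $\Delta V_i(t,K_i(t))$ by $O(\theta^{t-n_{i-1}}+\theta^{n_i-t})$. At a fixed time offset from $n_i$, it converges to the value of $\Delta V_{i+1}$ on $\gamma_i$.

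By (6) and dominated convergence, $(4\pi A(l))^{-1/2}J(l)\prod c_i^{l_i}$ is bounded, and as $\min l_i\to\infty$ it tends to

$$C_*=\frac1{\sqrt{4\pi}}\lim_{n\to\infty}\frac{\prod_{i=1}^mc_i^{2n}}{V_{m+1}(n,\gamma_m(n))^{1/2}}\exp\Big(-\frac12\sum_{i=0}^m\int_{-n}^n\Delta V_{i+1}(t,\gamma_i(t))\,dt\Big).\tag{14}$$

This limit is finite and positive, because all the approaches to the cycles are exponential.

Now insert (8). Terms with some $l_i<|\log\epsilon|/2P_i$ carry a factor $\exp(-\alpha\epsilon^{-1/2})$ and may be dropped. In the others the $o(1)$ errors are uniform. The sum is thus squeezed between sums in which each $\kappa_i$ is changed by an arbitrarily small amount. Since $G_i$ is continuous in $\kappa_i$, uniformly in $s$,

$$\sum_l\mathbb P(E_l)\sim C_*\,\epsilon^{1/2}e^{-\Delta W/\epsilon}\prod_{i=1}^m\sum_{l_i\in\mathbb Z}c_i^{-l_i}\exp\big(-\kappa_i\beta_i^{l_i}/\epsilon\big).$$

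The $i$th sum equals $\epsilon^{\nu_i}G_i(|\log\epsilon|)$, which proves (9). The proof also shows that (9) remains true if only attempts lasting $O(\log^2\epsilon)$ are counted.

Finally, the $k$th Fourier coefficient of $G_i$ is

$$P_i^{-1}\,\kappa_i^{-\nu_i+2\pi\mathrm ik/P_i}\;\Gamma(\nu_i-2\pi\mathrm ik/P_i).\tag{15}$$

The gamma function has no zeros, so $G_i$ has minimal period $P_i$.

***The Escape Time.***—It remains to show that the probability (9) is the rate. Let $\mathcal B$ be the ball of radius $\rho$ about $S(0)$. Put $T_1=\lceil e^{\eta/\epsilon}\rceil$ and $T_2=T_1^2$. Given $\delta_1>0$, the following three estimates hold if first $\rho$ and then $\eta$ are chosen small.

(i) From any point, the probability that $\tau>T_1$ and that $\mathcal B$ is not visited at an integer time up to $T_1$ is $O(e^{-k/\epsilon})$ for every $k$.

(ii) From $\mathcal B$, the probability that $\tau\le2T_2$ and that the path leaves the $\delta_1$-neighborhood of $\mathcal C$ before $\tau$ is at most $e^{-(\Delta W+\alpha)/\epsilon}$.

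(iii) From $\mathcal B$, the path stays in $N_0'$ up to time $2T_2$ with probability tending to 1.

These follow from the finite-time large deviation principle [1]. For (i), note that the union of the two basins is dense, and that the drift returns the process to a bounded set in unit time. So from any point, $\mathcal B$ or the target is reached in bounded time with probability at least $e^{-\eta/2\epsilon}$. Repeating this trial gives (i).

For (ii), note that $\Phi+\Psi\ge\Delta W+3\alpha$ outside the neighborhood, for some $\alpha>0$. Place $\rho$-balls around all cycles at integer times, and let $t_1$ be the time at which the path leaves the neighborhood. Cut the path into *legs* as follows:

- Start at the last visit to $S$ before $t_1$, and follow the path to its next visit to any cycle.
- Skip to the last visit to that cycle before $t_1$, or before $\tau$ if $t_1$ has passed.
- Repeat until the target is reached.

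The number of legs is at most twice the number of cycles. By (A1), a leg that lasts longer than some $T(\rho)$, or leaves a large ball, costs more than $\Delta W+1$. The other legs can be joined by riding on the cycles, so their actions sum to at least $\Delta W+3\alpha-O(\rho)$.

Apply the large deviation upper bound to each leg, use the Markov property, and sum over the starting times of the legs. This last sum costs a factor $e^{O(\eta)/\epsilon}$, and (ii) follows. Estimate (iii) is the same argument with one leg.

A path that stays close to $\mathcal C$ must follow a corridor. Indeed, away from the cycles and $U$, a time slice of $\mathcal C$ is a finite set of separated points, each moving forward along a link. A path near one of them cannot jump to another, and is carried to the next cycle. It can leave the last tube only near $U$, and so must cross $\ell=-\ell_*$. If $\delta_1$ is small, all its winding numbers exceed $l_*$.

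We can now show that, uniformly in the starting point,

$$\mathbb P(3T_1<\tau\le3T_1+T_2)\le T_2R_\epsilon(1+o(1)),\qquad \mathbb P(\tau\le T_2)\ge T_2R_\epsilon(1-o(1)).\tag{16}$$

For the first bound, discard the events in (i) and (ii). The path then visits $\mathcal B$ by time $T_1$, and afterwards follows a corridor. It does not return to $\mathcal B$ after time $n_0+M$, so (i) lets us assume $n_0\ge2T_1-M$. The path lies in $N_0'$ at time $n_0-L$, and we sum (9) over $n_0$.

For the second bound, use (i) and (iii), and sum (9) over $2T_1\le n_0\le T_2-T_1$. The corridor events are disjoint. After each of them, the target is reached in bounded time with probability tending to 1.

By the Markov property, the second bound in (16) gives

$$\mathbb P(\tau>jT_2)\le\big[1-T_2R_\epsilon(1-o(1))\big]^j .$$

Hence $R_\epsilon\tau$ is uniformly integrable, and $\liminf\mathbb P(R_\epsilon\tau\le t)\ge1-e^{-t}$. Now apply the first bound at each time $jT_2$, weight it by this tail estimate, and sum over $j$. Since $\mathbb P(\tau\le3T_1)\to0$ by (iii), we get $\limsup\mathbb P(R_\epsilon\tau\le t)\le1-e^{-t}$. This proves Theorem 1.

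***Robustness.***—We turn to Theorem 2, and first perturb a drift that satisfies (A1)–(A4). Condition (A1) is open. The links are transversal heteroclinic orbits, so they persist. So do (A3), (A4), the properties of $U$, and the inequalities $\kappa_i>0$.

The proof of (8) applies uniformly to the perturbed drifts, with $\Delta W$ replaced by the total action $A'$ of the continued links. We must check that these links are still the only optimal route.

The decomposition into legs of bounded duration shows that $\Phi$ and $\Psi$ depend continuously on $u$. So every nearly optimal path of the perturbed system stays near the old set $\mathcal C$, and hence follows a corridor. By (4), its action up to the first crossing of $\ell=0$ equals

$$A(l)+\tfrac12\int|\dot x-u+\nabla\varphi|^2dt,\qquad\text{where}\quad A(l)\ge A'+\tfrac12\sum_i\kappa_i\beta_i^{l_i}.$$

The minimal action is therefore $A'$. Along a minimizing sequence, every $l_i\to\infty$, and both the integral and the action after the crossing tend to zero.

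By stability of the feedback flow, these paths converge to the continued links. They then leave $Z$ along its unstable manifold, and only the branch $U$ stays near $\mathcal C$. This proves that (A2) persists.

***An Example.***—We construct a planar drift, in coordinates $(x,y)$, for prescribed numbers $\lambda_i>\mu_i>0$. It will have $P_i=\mu_i$ and $\nu_i=\lambda_i/\mu_i$. The idea is to choose first a function $F$ that bounds the action from below.

Take heights $y_0<\dots<y_{m+2}$ with gaps larger than 2. Put $K_i=(0,y_i)$ for $i\le m+1$ and $S'=(0,y_{m+2})$. For $1\le i\le m$ let $Y_i=[y_i-1,y_i]$.

Let $w_*(y)$ be a smooth double well, equal to $y^2$ for large $|y|$. Its only critical points are nondegenerate minima at $y_0$ and $y_{m+2}$, and a nondegenerate maximum at $y_{m+1}$. Choose functions $w$ and $v$ that equal $w_*$ and $1$, respectively, outside a compact subinterval of $(y_0,y_{m+1})$, and such that:

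- $w$ is constant on each $Y_i$, and $w'>0$ elsewhere in $(y_0,y_{m+1})$;
- $w=w(y_i)+\mu_i(y-y_i)^2$ just above $y_i$, and $w$ is smooth except at $y_1,\dots,y_m$;
- $v$ is smooth, and $v=-\lambda_i$ near $Y_i$.

Let $\chi(x)\in[0,1]$ be a cutoff with small support, equal to 1 near $0$. Define

$$F=\chi\,(w+vx^2)+(1-\chi)(w_*+x^2).$$

The gradient of $F$ is locally Lipschitz. For $y_0<y<y_{m+1}$ we have $\partial_yF>0$, except where $\chi=1$ and $y\in Y_i$, and there $\partial_xF=-2\lambda_ix$. So the critical set of $F$ consists of $S$, $Z$, $S'$ and the segments $\{0\}\times Y_i$.

The last link will lie on the $y$-axis. For $1\le i\le m$, the link into $K_i$ will lie on a curve $x=-\zeta\,\xi_i(y)$, with $y_{i-1}<y<y_i$. The smooth function $\xi_i$ vanishes near $y_{i-1}$. It has negative derivative on $[y_i-1,y_i)$, and equals $(y_i-y)^{\lambda_i/\mu_i}$ near $y_i$. For small $\zeta>0$, $F$ is smooth and strictly increasing along each curve.

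We want a drift for which

$$h\equiv u\cdot\nabla F+\tfrac12|\nabla F|^2\le0$$

everywhere. On the curves we also want $h=0$, with $u+\nabla F$ tangent to them. These conditions are convex in $u$, so local choices can be patched by a partition of unity. We make the following choices.

- Near $S$, $Z$ and $S'$, take $u=-\frac12\nabla F$.
- Near $\{0\}\times Y_i$, take $u=(\lambda_ix,\,j_i(y))$. Here $j_i=-\mu_i(y-y_i)$ near $y_i$, and $j_i$ has exactly one other zero in $Y_i$, which is simple and interior. Then $h=w'(j_i+w'/2)\le0$. Along the incoming curve near $K_i$, the field $u+\nabla F=(-\lambda_ix,\,-\mu_i(y-y_i))$ is tangent, as required.
- Near any other point of a curve, take $u=e-\nabla F$, where $e$ is tangent to the curve and $e\cdot\nabla F=\frac12|\nabla F|^2$.
- Near any remaining point, take a constant vector with $h<0$. Far away, take $-(x^2+y^2)(x,y)$.

Call the patched field $u_0$. Parametrize the curves as solutions $\gamma_i(t)$ of $\dot z=u_0+\nabla F$, where $z=(x,y)$.

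Now we add periodic forcing, which fixes the phase of each link. For each $i$, choose a band of levels of $F$ strictly between $F(K_i)$ and $F(K_{i+1})$, in the region $y<y_{m+1}$. On it take a smooth field $e_i$ with $e_i\cdot\nabla F>0$.

Let $k_i(t,z)\ge0$ be smooth, 1-periodic in $t$, and supported in the band. It vanishes on the image of $\gamma_i$ in the cylinder. On a narrower band it is at least a constant times the squared distance to that image. Set

$$u=u_0-\sum_ik_ie_i .$$

The links still solve $\dot z=u+\nabla F$, with $h=0$ on them. Moreover $h\le-\alpha\sum k_i$ everywhere.

To check (A1), note that $F$ decreases strictly along noiseless orbits outside its critical set, and has finitely many critical values. So the chain recurrent set lies in the critical set [16]. It consists of $S$, $S'$, $Z$, and one saddle $K_i$ and one repeller on each segment.

To check (A2), use the fact that every path has action

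$$F(\text{end})-F(\text{start})+\int\Big(\tfrac12|\dot z-u-\nabla F|^2-h\Big)dt .\tag{17}$$

A path from $S$ to $S'$ crosses the line $y=y_{m+1}$, on which $F\ge F(Z)$. Hence $\Delta W=F(Z)-F(S)$, and this value is attained by the links followed by the upper unstable branch of $Z$.

Along a minimizing sequence, the integral in (17) up to that crossing tends to zero. The paths must traverse each narrow band. In the limit they do so along a solution of $\dot z=u+\nabla F$ on which $k_i=0$, that is, along $\gamma_i$. By Gronwall's inequality they follow $\gamma_i$ over arbitrarily long time windows.

These windows use up all the action in the limit. The pieces before and between them have vanishing action, and begin and end near the same cycle, so by (A1) they stay near it. The final piece has vanishing action and runs from $Z$ to $S'$. It follows the upper branch, since the lower one enters a trapping region in $y<y_{m+1}$. This proves (A2).

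By (17), the second variation along a link is

$$\int\Big(|\dot\xi-\nabla(u+\nabla F)\,\xi|^2-\xi\cdot\nabla^2h\,\xi\Big)dt .$$

Both terms are nonnegative, and $\nabla^2h$ is negative definite in the narrow band. A null direction thus vanishes in the band and solves a first-order linear equation, so it is zero. This is (A3).

The multipliers of $K_i$ are $e^{\lambda_i}$ and $e^{-\mu_i}$. The links arrive and leave tangent to the $y$-axis, with $y-y_i$ proportional to $-e^{-\mu_it}$ and $e^{\mu_it}$, respectively. So (A4) holds with $\beta_i=e^{-\mu_i}$ and $c_i=e^{\lambda_i}$.

For $d>2$, append independent coordinates with drift $-kx_j-x_j^3$, where $k>\max\mu_i$. This completes the proof of Theorem 2.

***Discussion.***—The two kinds of cycle on the MPEP play different roles. From the last cycle $Z$, a continuum of noiseless orbits leads to $S'$, so every exit phase counts as an escape. Summing over phases removes the oscillation, as found in [7]. From an intermediate cycle, only one isolated link leads on. The time spent there must then be a whole number of periods. Leaving early costs the extra action $\kappa_i\beta_i^{l}$, while each further turn costs a factor $c_i^{-1}$ in probability. The best compromise has $l\approx|\log\epsilon|/P_i$, and $G_i$ records the fractional part of this number.

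With $m=1$ we obtain exactly the form (1), and $b$ can take any value above $3/2$. The period is $P_1$, rather than the value $2\log c$ that [4] associates with the boundary cycle. The effect need not be small. By (15), the first harmonic has relative amplitude $2|\Gamma(\nu_1+2\pi\mathrm i/P_1)|/\Gamma(\nu_1)$, which tends to 2 as $P_1\to\infty$ at fixed $\nu_1$. If $m\ge2$ and the periods are pairwise incommensurate, the oscillating factor is quasiperiodic and not periodic.

Our results concern periodically driven systems with nondegenerate additive noise. They do not restore (1) for the autonomous planar model of [4], whose MPEP is unbroken. They do show that the oscillating mean rate anticipated there for driven systems occurs, and that small changes of the drift cannot remove it.
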